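\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\settle}{\texttt{settle}}
\newcommand{\pmax}{\bar\pi}
\newcommand{\para}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\title{Deterministic Dynamic $(\Delta+1)$-Coloring in Subpolynomial\\
Update Time on Graphs without Near-Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $(\Delta+1)$-coloring of a fully dynamic graph can be maintained in constant
time per update by a randomized data structure, provided that the updates do not
depend on its random choices. Without this proviso the best known bound is
$\tilde O(\sqrt n)$. That bound is randomized, and it is the best known even for
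graphs with sparse neighborhoods. We give a \emph{deterministic} data structure
with $n^{o(1)}$ amortized update time for graphs without near-cliques, that is,
graphs in which every $\Delta$ nodes miss at least an $n^{-o(1)}$ fraction of the
possible edges. When $\Delta$ is large it uses fewer than $\Delta$ colors. The
case of graphs that contain near-cliques remains open.
\end{abstract}

\section{Introduction}

A \emph{proper $\lambda$-coloring} of a graph $G=(V,E)$ gives each node one of
$\lambda$ colors so that adjacent nodes get different colors. If every degree is
at most $\Delta$, the greedy algorithm finds a proper $(\Delta+1)$-coloring in
linear time. We study this problem in the \emph{fully dynamic} setting. The graph
has $n$ nodes, starts without edges, and undergoes \emph{updates}, each of which
inserts or deletes an edge. A known bound $\Delta$ on the degrees holds
throughout, and the color of every node is stored explicitly. The \emph{amortized
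update time} is the total time divided by the number of updates.

Recoloring one endpoint of each monochromatic edge takes $O(\Delta)$ time per
update. Randomization does much better when the adversary is \emph{oblivious} to
the random choices. Bhattacharya, Chakrabarty, Henzinger and
Nanongkai~\cite{BCHN18} obtained $O(\log\Delta)$ time. Bhattacharya, Grandoni,
Kulkarni, Liu and Solomon~\cite{BGKLS} and, independently, Henzinger and
Peng~\cite{HP20} obtained $O(1)$; see also~\cite{GK25}.

An \emph{adaptive} adversary sees the coloring and can create a conflict with
every insertion. Against such an adversary, randomized bounds have gone from
$\tilde O(n^{8/9})$~\cite{BRW25} to $\tilde O(n^{2/3})$~\cite{FH25} and then to
$\tilde O(\sqrt n)$~\cite{AY27,GH27}. The last three papers regard $\sqrt n$ as
the limit of the known methods. No deterministic bound of $o(n)$ appears in the
literature (see~\cite{GH27}), unless extra colors are allowed.

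\begin{theorem}[\cite{BCHN18}]\label{th:old}
A $(1+o(1))\Delta$-coloring can be maintained deterministically in
$\mathrm{polylog}\,\Delta$ amortized update time.
\end{theorem}

Call a graph \emph{$\gamma$-sparse} if each neighborhood spans at most
$(1-\gamma)\binom{\Delta}{2}$ edges. Sparse neighborhoods were the bottleneck
in~\cite{FH25}. The best known bound for them is due to Assadi and Yazdanyar.

\begin{theorem}[\cite{AY27}]\label{th:AY}
For $\Delta$ sufficiently large in terms of $\gamma$, a randomized data structure
maintains a $(1-\Theta(\gamma))\Delta$-coloring of a $\gamma$-sparse graph against
an adaptive adversary in $\tilde O(\sqrt n/\gamma)$ amortized update time.
\end{theorem}

Our result needs a weaker hypothesis. Let $e(Q)$ be the number of edges inside a
node set $Q$. For real $B>0$, call $Q$ \emph{$(\gamma,B)$-dense} if $|Q|\le B$ and
$2e(Q)\ge(1-\gamma)B^2$. A $(\gamma,\Delta)$-dense set is what we mean by a
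near-clique.

A $\gamma$-sparse graph has no $(\gamma/3,\Delta)$-dense set. Indeed, pad such a
set to $\Delta$ elements. Three independent uniform elements then form a triangle
with probability at least $1-\gamma$, so some neighborhood spans at least
$(1-\gamma)\Delta^2/2$ edges. By Tur\'an's theorem, a graph with clique number less
than $1/\gamma$ has no $(\gamma,\Delta)$-dense set.

\begin{theorem}\label{th:main}
For every integer $L\ge1$ and every $\gamma\in(0,1)$, there is a deterministic data
structure that maintains a proper $(\Delta+1)$-coloring of a fully dynamic graph
that never contains a $(\gamma,\Delta)$-dense set. After $O(n)$ preprocessing, its
amortized update time is
\[
\Delta^{O(1/L)}\cdot(\gamma^{-1}\log n)^{2^{O(L)}} .
\]
Moreover, there is $\sigma\ge(\gamma/\log n)^{2^{O(L)}}$ such that it uses at most
$(1-\sigma/4)\Delta$ colors whenever $\Delta\ge\sigma^{-2(L+1)}$.
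\end{theorem}

Taking $L$ to be a constant, a small multiple of $\log\log n$, or a sufficiently
slowly growing function gives the three bounds below.

\begin{corollary}\label{cor:main}
For every $\epsilon>0$ there is $c>0$ such that the amortized update time is
$O(\Delta^{\epsilon}\,\mathrm{polylog}\,n)$ for all $\gamma\ge\Delta^{-c}$. It is
$n^{O(1/\log\log n)}$ for $\gamma\ge2^{-\sqrt{\log n}}$, and $n^{o(1)}$ for
$\gamma=n^{-o(1)}$.
\end{corollary}

Thus, for $(\Delta+1)$-coloring of $\gamma$-sparse graphs, the update time drops
from randomized $\tilde O(\sqrt n)$ to deterministic $n^{o(1)}$. If the hypothesis
is violated, the data structure either carries on correctly or stops and outputs a
$(\gamma,\Delta)$-dense set.

The natural goal is the same bound for \emph{all} graphs, and we do not reach it.
We also save fewer colors than Theorem~\ref{th:AY}. For constant $\gamma$ and $L$
our saving is $\Delta/\mathrm{polylog}\,n$, where theirs is $\Omega(\Delta)$.

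\subsection{Our Technique}

The data structure of Theorem~\ref{th:old} splits the palette into $k$ pieces,
splits the nodes into $k$ parts, and recurses. As in Lov\'asz's partition
theorem~\cite{Lov66}, a node moves to another part if it has fewer neighbors there.
A move is expensive, so it is made only when the improvement is large. The degrees
inside the parts therefore slightly exceed their fair share $B=\Delta/k$, and this
excess is the source of the extra colors.

We recover these colors at the bottom of the recursion, where degrees are small.
If a neighborhood has many non-edges, then many of its nodes can be made to share
colors. This idea is due to Molloy and Reed~\cite{MR97}. We make it deterministic
and dynamic using pessimistic estimators~\cite{Rag88} and the logarithmic
method~\cite{BS80}.

The difficulty is that the parts need not inherit the hypothesis. Let each part be
a union of cliques of size slightly more than $B$, and join the parts so that every
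node has about $B$ scattered neighbors in each other part. No move is worthwhile
and $G$ has no near-clique, yet no part is $B$-colorable. A random partition is
unlikely to look like this, but an adversary can build such a graph around any
deterministic one. The problem does not arise for triangle-free graphs, studied
in~\cite{AY26,HMRST26}, because triangle-freeness passes to subgraphs.

\para{Our contribution} We do not search for near-cliques in the parts. We wait
until a recursive call gets stuck and returns one, which we record as a
\emph{block}. A node that sits in the same part as a block, and is adjacent to
almost all of it, is then charged a \emph{price}. The price should push members out
of the block until many of those that stay have degree noticeably below $B$. Such
nodes are easy, since they can be colored after all the others. Giving a node slack
in this way is also the basis of~\cite{BCHN18,BGKLS}.

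Equal prices do not work, because a member may be adjacent to another block in
every other part. Instead, the price of a block exceeds by a fixed amount the
average price that its members face over all parts. This is a linear system
$\pi=g\mathbf 1+P\pi$, and there are two cases.

If every column of $P$ sums to noticeably less than one, then the solution is small
and can be maintained by local corrections. Their analysis uses the residual
argument familiar from local PageRank computation~\cite{ACL06}. If some column sums
to almost one, then the members of that block have almost the same neighborhood in
$G$. Either this neighborhood is a near-clique of $G$, or one large \emph{exchange}
of nodes removes many edges from the parts.

One danger remains. Prices cause moves, moves create blocks, and blocks bring new
prices, so the process might never end. We prevent this by charging the price only
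for the last few nodes of a block. A price then adds much less to the potential than
the moves needed to destroy the block remove from it.

\subsection{Perspective}

Maximal independent set, maximal matching and $(\Delta+1)$-coloring all have
linear-time greedy algorithms, and all can be maintained very quickly against an
oblivious adversary. For maximal independent set, polynomial conditional lower
bounds hold against adaptive adversaries~\cite{BBFKS26}. Whether coloring is
similarly hard is open, and Gil and Halld\'orsson~\cite{GH27} propose a lower bound
for deterministic algorithms as a first step. Corollary~\ref{cor:main} restricts
any such bound. A polynomial lower bound must use graphs in which some $\Delta$
nodes span all but a polynomially small fraction of their pairs.

In the language of Reed's sparse--dense decomposition~\cite{Ree98}, which underlies
\cite{BRW25,FH25,AY27}, we handle graphs whose dense part is empty. A nonempty dense
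part leaves too few spare colors to pay for the imprecision of our moves.

\section{Our Algorithm}

\noindent{\bf Parameters:} Let $C$ be a sufficiently large absolute constant. Let
$\eta_0$ be the largest power of $1/2$ that is at most $\gamma/(CL^2\log n)$. Put
\[
\eta_{j+1}=\eta_j^{21},\qquad \sigma=\eta_L^5,\qquad \delta=\frac{\sigma}{2L},
\qquad k=\lfloor\Delta^{1/(L+1)}\rfloor,\qquad B_j=\frac{\Delta}{k^j}.
\]
If $\Delta<\sigma^{-2(L+1)}$, the naive $O(\Delta)$-time data structure already
meets Theorem~\ref{th:main}. So assume $k\ge\sigma^{-2}$. Then $k\le B_L\le3k$, and
each of $\log n$, $1/\delta$ and $1/\eta_j$ is at most $k$. Put
\[
S_j=\lceil4\ln(10n)/\eta_j\rceil,\qquad x_0=\sigma,\qquad x_{j+1}=400S_jx_j,
\qquad q=\lfloor(1-\sigma/2)B_L\rfloor+1 .
\]
Since $400S_j\le\eta_j^{-2}$ and $2L\le\eta_j^{-0.9}$, for $j<L$ we have
\begin{equation}\label{eq:x}
x_{j+1}\le\sigma\eta_j^{-2.1}\le\delta\eta_j^{-3}\le\eta_j^{100},
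\qquad\text{and}\qquad x_L\le\eta_L^4 .
\end{equation}

\para{A hierarchy of instances} An \emph{instance at level} $j\in\{0,\dots,L\}$ is
a graph that starts empty and receives edge updates. A node exists only while it has
an edge. An isolated node gets the first color, and is treated as new if it later
gets an edge. At most $n$ nodes exist at a time. Each node has a fixed type,
\emph{hard} or \emph{easy}, and at all times
\begin{equation}\label{eq:promise}
\deg(v)\le(1+x_j)B_j\ \text{ if $v$ is hard},\qquad
\deg(v)\le(1-\sigma+j\delta)B_j\ \text{ if $v$ is easy}.
\end{equation}
After passing some updates to an instance, its owner calls the procedure \settle.
The call either \emph{succeeds}, leaving a proper coloring with $k^{L-j}q$ colors, or
\emph{fails} and returns an $(\eta_j,B_j)$-dense set of hard nodes. An instance
remains usable after a failure.

The input graph is the instance at level $0$. All its nodes are hard, and we call
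\settle\ after every update. Each instance at a level $j<L$ owns $k$
\emph{children} at level $j+1$, which are created when first used.

\subsection{An Instance at a Level $j<L$}

\noindent{\bf Notations:} We abbreviate
\[
B=B_{j+1},\quad \eta=\eta_j,\quad x=x_j,\quad \rho=\eta^5,\quad \nu=\rho^2,\quad
g=20x,\quad \pmax=4S_jg=x_{j+1}/5 .
\]
The nodes are divided into \emph{parts} $V_1,\dots,V_k$, and a new node joins $V_1$.
Let $d_i(v)$ be the number of neighbors of $v$ in $V_i$. Each pair $(v,i)$ has a
flag, initially \emph{open}. It becomes \emph{closed} when $d_i(v)>(1+2\rho)B$, and
open again when $d_i(v)\le(1+\rho)B$.

\para{Blocks} Suppose that child $i$ fails and returns a set $D$, which we identify
with a subset of $V_i$. We create the \emph{block} $Q$ consisting of the nodes of $D$
with at least $(1-\nu/2)B$ neighbors in $D$. Its \emph{fan} $F(Q)$ consists of the
hard nodes, in any part, that have at least $(1-4\rho)B$ neighbors in $Q$ at this
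moment. Its \emph{price} $\pi(Q)$ starts at $0$. Afterwards $Q$ and $F(Q)$ only
shrink, as follows.
\begin{itemize}\itemsep0pt
\item A node $v$ becomes \emph{stale} for $Q$ once $\nu B$ updates have concerned
edges between $v$ and members of $Q$. It is then removed from $F(Q)$ and from $Q$.
\item A node that is taken out of its part leaves its block, but stays in its fans.
\item The block is \emph{discarded}, with its fan, as soon as it has lost more than
$\rho B$ members or more than $\nu^2B^2/2$ updates have had an endpoint in it.
\end{itemize}
Handling an update consists only of adjusting the counters, flags, blocks and fans.

\para{The potential} For a block $Q\subseteq V_i$ let $\ell(Q)=|F(Q)\cap V_i|$.
Define its \emph{overload} and the \emph{potential} by
\[
o(Q)=\max\{0,\ \ell(Q)-\lfloor(1-3\nu)B\rfloor\},\qquad
\Phi=\sum_{i}e(V_i)+B\sum_Q\pi(Q)\,o(Q).
\]
A \emph{move} transfers one node to another part. Its \emph{gain} is the decrease of
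$\Phi$, computed with all fans and prices held fixed. Shrinking or discarding a fan
can only decrease $\Phi$ further.

\para{Target prices} The \emph{support} $A(Q)$ of a block $Q\subseteq V_i$ is the set
of nodes $v\in F(Q)$ that belong to some block and for which $(v,i)$ is open. The
block is \emph{crowded} if $|A(Q)|>(1-\eta/4)kB$. For a node $v$ and a block $Q$, let
\[
a(v)=\frac1k\sum_{Q':\,v\in A(Q')}\pi(Q'),\qquad
\tau(Q)=\min\Big\{\pmax,\ g+\frac1B\sum_{v\in Q}a(v)\Big\}.
\]
We call $\tau(Q)$ the \emph{target} of $Q$.

\para{The procedure \settle} It repeatedly applies the first applicable rule of
Figure~\ref{fig:settle}. The instance is \emph{at rest} when Rules 1--3 do not apply.
Rule 3 never overshoots a target, so all prices lie in $[0,\pmax]$.

\begin{figure}[ht]
\centering\fbox{\begin{minipage}{0.93\textwidth}
\begin{enumerate}\itemsep2pt
\item If some move has gain at least $\delta B$, make it.
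\item If some block $Q$ is crowded, pick $N\subseteq A(Q)$ of size
$\lceil(1-\eta/4)kB\rceil$. If $N$ is $(\eta,kB)$-dense, \emph{fail} and return $N$.
Otherwise perform an exchange at $Q$.
\item If $|\pi(Q)-\tau(Q)|\ge g/4$ for some block $Q$, shift $\pi(Q)$ by $g/4$ towards
$\tau(Q)$. This is a \emph{price step}.
\item Bring the children up to date. One at a time, call \settle\ on the children
that have received an update since their last success. At the first failure, create a
block and return to Rule 1. If no call fails, \emph{succeed}.
\end{enumerate}
\end{minipage}}
\caption{The procedure \settle\ at a level $j<L$.}\label{fig:settle}
\end{figure}

\para{Exchanges} Let $Q\subseteq V_i$ and $N$ be as in Rule 2. Give a pair of nodes
weight $2$ if they are adjacent and in the same part, weight $1$ if they are adjacent
and in different parts, and weight $0$ otherwise. Starting from $N\setminus V_i$,
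repeatedly drop a node whose total weight to the remaining nodes is largest, until a
set $T$ with $|T|=|Q|$ is left.

Now take the nodes of $Q$ and $T$ out of their parts, which discards the block $Q$.
Put $T$ into $V_i$. Put the former members of $Q$ back one at a time, each into a part
where it has the fewest neighbors. An exchange counts as $2|T|$ moves.

\para{The children} After Rule 4 has brought it up to date, child $i$ is a copy of the
subgraph induced by $V_i$. The copy of an easy node is easy. The copy of a hard node
$v\in V_i$ is hard if $d_i(v)>(1-\sigma)B$ and easy if $d_i(v)\le(1-2\sigma)B$. In
between, it has the type it had at the previous rest, or is easy if $v$ is new.

When the part of a node or the type of its copy changes, we delete the edges of the old
copy and insert those of a fresh copy. All deletions are passed before all insertions.
The color of $v\in V_i$ is the pair formed by $i$ and the color of its copy.

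\subsection{An Instance at Level $L$}

Write $K=B_L$ and $\eta=\eta_L$, and let $H$ be the subgraph induced by the hard nodes.
Put
\[
h=\lceil\log_2n\rceil,\qquad w=\Big\lfloor\frac{\eta K}{10(h+1)}\Big\rfloor,\qquad
s=\lceil(x_L+\sigma)K\rceil .
\]
A hard node is \emph{full} if its degree in $H$ is at least $q$. There are
\emph{layers} $0,\dots,h$, each owning $w$ of the $q$ colors. A layer \emph{pins} some
hard nodes to its colors and has a set of \emph{clients}. No node is pinned twice, and
adjacent pinned nodes have different colors. We maintain two properties, where
neighbors are taken in $H$.
\begin{itemize}\itemsep0pt
\item[(P1)] For each client $v$ of a layer, at least $s$ colors of that layer are each
pinned on two or more neighbors of $v$.
\item[(P2)] No node has more than $w$ neighbors pinned by the same layer.
\end{itemize}

When an edge $uv$ of $H$ is updated, we unpin $u$ and $v$. The nodes $u$, $v$ and their
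neighbors in $H$ cease to be clients and join a \emph{waiting list}.

The procedure \settle\ goes through this list and drops the nodes that are not full. For
a full node $v$ it picks a set $N_v$ of $\lceil(1-\sigma/2)K\rceil$ neighbors in $H$. If
$N_v$ is $(\eta,K)$-dense, it fails and returns $N_v$, and $v$ stays on the list.
Otherwise it \emph{admits} $v$ and removes it from the list. At the $m$-th admission, let
$r\le h$ be largest such that $2^r$ divides $m$. We remove all pins and clients from
layers $0,\dots,r$. We then rebuild layer $r$, with those clients and $v$ as its clients,
using Lemma~\ref{lem:pins}.

When the list is empty, each pinned node takes its pinned color. Each unpinned hard node
in conflict with a hard neighbor then takes a color unused by its hard neighbors. Finally,
each easy node in conflict takes a color unused by all its neighbors. The call succeeds.

\medskip
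The following lemma records the cost of the individual operations. It is proved in the
appendix.

\begin{lemma}\label{lem:time}
At a level $j<L$, apart from the time spent inside the children, the operations can be
implemented in the following times:
\begin{enumerate}\itemsep0pt
\item $k^{O(1)}$ for each update received or passed on, and for each call to \settle;
\item $k^{O(1)}B$ for each move, price step, and change in the type of a copy;
\item $k^{O(1)}B^2$ for each block over its lifetime, and for each failure.
\end{enumerate}
\end{lemma}

\section{Analysis}

In Sections~\ref{sec:blocks}--\ref{sec:moves} we fix an instance at a level $j<L$ whose
input satisfies~\eqref{eq:promise}. We use freely that $\eta$ is smaller than any fixed
constant, that $k$ and $B$ are at least $\eta^{-200}$, and that, by~\eqref{eq:x},
$\delta\le\sigma\le x\le\pmax/2$ and $5\pmax=x_{j+1}\le\nu$.

\begin{invariant}\label{inv}
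The blocks are pairwise disjoint, and each lies inside one part.
\end{invariant}

Only the creation of a block could violate the invariant. Lemma~\ref{lem:key} shows that
it does not, provided that the invariant held before. We may therefore assume it
throughout.

\subsection{Blocks}\label{sec:blocks}

Suppose that $D$ is $(\eta_{j+1},B)$-dense. The positive numbers $B-\deg_D(v)$, for
$v\in D$, sum to at most $\eta_{j+1}B^2\le\nu^2B^2/4$. So at most $\nu B/2$ of them exceed
$\nu B/2$. The block made from $D$ is therefore nonempty, and
\begin{equation}\label{eq:new}
\text{a new block has at most $B$ members, each with at least $(1-\nu)B$ neighbors in it.}
\end{equation}

\begin{lemma}\label{lem:blocks}
The following hold at all times for a block $Q\subseteq V_i$ and a node $v$.
\begin{enumerate}\itemsep0pt
\item[(a)] Each member of $Q$ is adjacent to all but at most $2\nu B$ nodes of $Q$, and so
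to at least $(1-3\nu-\rho)B\ge(1-2\rho)B$ of them.
\item[(b)] We have $Q\subseteq F(Q)$ and $|F(Q)|\le2kB$. Each node of $F(Q)$ has at least
$(1-6\rho)B$ neighbors in $Q$. At most $\nu B$ nodes have become stale for $Q$.
\item[(c)] The node $v$ lies in at most $2d_i(v)/B$ fans of blocks in $V_i$, and in at most
one if $d_i(v)\le3B/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A member missed at most $\nu B$ nodes of $Q$ at creation, by~\eqref{eq:new}, and it is not
stale. Also $|Q|\ge(1-\nu-\rho)B$. This gives (a).

At creation, at most $(1+x)kB^2$ edge ends lie in $Q$, which bounds $|F(Q)|$. Every member
then qualifies for the fan. A node of the fan has since lost at most $\rho B+\nu B$
neighbors in $Q$. Each of the at most $\nu^2B^2/2$ updates at $Q$ counts towards the
staleness of at most two nodes. This gives (b).

Part (c) follows from (b), because the blocks are disjoint.
\end{proof}

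\begin{lemma}\label{lem:degree}
Suppose that Rule 1 does not apply.
\begin{enumerate}\itemsep0pt
\item[(a)] A hard node $v\in V_i$ has $d_i(v)\le(1+x_{j+1})B\le(1+\nu)B$. An easy node
$v\in V_i$ has $d_i(v)\le(1-\sigma+(j+1)\delta)B$.
\item[(b)] Every block has overload at most $21\nu B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $V_{i'}$ be a part in which $v$ has the fewest neighbors. By
Lemma~\ref{lem:blocks}(c), entering $V_{i'}$ raises the second sum in $\Phi$ by at most
$2\pmax\,d_{i'}(v)$. Hence $d_i(v)\le(1+2\pmax)d_{i'}(v)+\delta B$, which is also true if
$i'=i$. For a hard node the right side is at most
$\big((1+2\pmax)(1+x)+\delta\big)B\le(1+5\pmax)B$. An easy node lies in no fan, so
$d_i(v)\le d_{i'}(v)+\delta B$, and we apply~\eqref{eq:promise}.

(b) Let $Q\subseteq V_i$. By (a) and Lemma~\ref{lem:blocks}(a), each member has at most
$y=(1+3\nu)B-|Q|\le2\rho B$ neighbors in $V_i\setminus Q$. Each node of $F(Q)$ has at least
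$(1-6\rho)|Q|$ neighbors in $Q$. So $V_i\setminus Q$ contains at most
$y/(1-6\rho)\le y+14\nu B$ nodes of the fan. Thus $\ell(Q)\le(1+17\nu)B$ and
$o(Q)\le20\nu B+1$.
\end{proof}

The children are updated only at rest, and deletions are passed first. By
Lemma~\ref{lem:degree}(a) and the rule for types, their inputs
satisfy~\eqref{eq:promise}.

\begin{lemma}\label{lem:exchange}
An exchange decreases $\Phi$ by at least $\delta B$ for each move that it counts as.
\end{lemma}
\begin{proof}
Rule 1 does not apply, so $|N\cap V_i|\le\ell(Q)\le2B$, and every node has at most $2B$
neighbors in its own part. The set $N\setminus V_i$ therefore contains at least
$(1-\eta/2-6/k)(kB)^2$ ordered pairs of distinct nodes. Since $N$ is not dense, their total
weight is at most $(1-\eta+2/k)(kB)^2$. So the average weight of a pair is at most
$1-\eta/3$. Dropping a node of largest total weight does not raise this average.

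Let $z=|T|=|Q|\le B$, and let $e'(T)$ count the edges of $T$ whose ends lie in the same part
before the exchange. We have shown that
\[
e(T)+e'(T)\le(1-\eta/3)zB/2 .
\]
Now follow the sum $\sum_ie(V_i)$ through the exchange.
\begin{itemize}\itemsep0pt
\item Taking out $Q$ lowers it by at least $(1-2\rho)zB/2$.
\item Each node of $T$ belongs to a block in its own part. So taking out $T$ lowers it by at
least $(1-2\rho)zB-e'(T)$.
\item For $v\in T$ the pair $(v,i)$ was open, so $v$ has at most
$(1+2\rho)B-(1-6\rho)B=8\rho B$ neighbors in $V_i\setminus Q$. Putting $T$ into $V_i$ raises
the sum by at most $8\rho zB+e(T)$.
\item Putting back the members of $Q$ raises it by at most $(1+x)zB$.
\end{itemize}
The net change is at most $(11\rho+x-\eta/6)zB$.

It remains to consider the prices. By Lemma~\ref{lem:blocks}(c), the nodes of $T$ lie in no
fan of a surviving block of $V_i$, and each former member of $Q$ lies in at most one fan of a
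block in its new part. So the second sum in $\Phi$ grows by at most $\pmax zB$. Altogether
$\Phi$ drops by at least $\eta zB/8\ge2z\delta B$.
\end{proof}

\subsection{Prices}

Define a matrix indexed by the blocks by $P_{QQ'}=|Q\cap A(Q')|/(kB)$. Then
$\tau=\min\{\pmax\mathbf 1,\ g\mathbf 1+P\pi\}$. By Lemma~\ref{lem:blocks}(c), a node lies in
at most one support per part. So $a(v)\le\pmax$, and each row of $P$ sums to at most $1$. If
no block is crowded, each column sums to at most $1-\eta/4$.

\begin{lemma}\label{lem:price}
At rest, every block $Q$ satisfies $\pi(Q)>\frac34g+\frac1B\sum_{v\in Q}a(v)$.
\end{lemma}
\begin{proof}
Rule 3 does not apply, so $\pi\le\frac54g\mathbf 1+P\pi$. Iterate this $S=S_j$ times. The row
sums give $\pi\le\frac54gS\,\mathbf 1+P^S\pi$. There are at most $n$ blocks, so the column
sums give
\[
\|P^S\pi\|_1\le(1-\eta/4)^S\,n\pmax\le\pmax/10 .
\]
Since $\frac54gS=\frac5{16}\pmax$, every price is below $\pmax/2$. Hence
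$g+(P\pi)(Q)<\pmax$, so that $\tau(Q)=g+(P\pi)(Q)$. Finally, $\pi(Q)>\tau(Q)-g/4$.
\end{proof}

The next lemma is the reason for the prices. A child cannot get stuck again on a near-clique
that we already know.

\begin{lemma}\label{lem:key}
A block created by Rule 4 is disjoint from all existing blocks.
\end{lemma}
\begin{proof}
Let $Q^*\subseteq V_i$ be the new block. The instance is at rest, and all nodes of $Q^*$ have
hard copies. In particular they are hard. Suppose that $Q^*$ shares a node with an existing
block $Q$.

The shared node has at least $(1-\nu)B$ neighbors in $Q^*$, at least $(1-3\nu-\rho)B$ in $Q$,
and at most $(1+\nu)B$ in $V_i$. Hence
\begin{equation}\label{eq:overlap}
|Q\cap Q^*|\ge(1-2\rho)B .
\end{equation}

We first show that $o(Q)>0$. By~\eqref{eq:new} and~\eqref{eq:overlap}, each $v\in Q^*$ has at
least $(1-\nu-2\rho)B$ neighbors in $Q$. If $v$ is not stale for $Q$, then it had at least
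$(1-2\nu-2\rho)B\ge(1-4\rho)B$ neighbors in $Q$ when $Q$ was created, so $v\in F(Q)$. At most
$\nu B$ nodes are stale. Thus $\ell(Q)\ge(1-2\nu)B$, and $o(Q)>0$.

Next fix $v\in Q$. For each part $V_{i'}$, let $p_{i'}$ be the price of the block in $V_{i'}$
whose support contains $v$, or $0$ if there is none. We claim that
\begin{equation}\label{eq:part}
d_i(v)+B\pi(Q)\le d_{i'}(v)+Bp_{i'}+\delta B\qquad\text{for all $i'$.}
\end{equation}
There are three cases.
\begin{itemize}\itemsep0pt
\item If $i'=i$, then $(v,i)$ is open by Lemma~\ref{lem:degree}(a). So $v\in A(Q)$ and
$p_i=\pi(Q)$.
\item If $(v,i')$ is closed, then $d_{i'}(v)>(1+\rho)B\ge(1+\nu+\pmax)B$, which is at least
the left side.
\item Otherwise, consider moving $v$ to $V_{i'}$. As $o(Q)>0$, leaving $V_i$ lowers $\Phi$ by
at least $d_i(v)+B\pi(Q)$. Entering $V_{i'}$ raises it by at most $d_{i'}(v)+Bp_{i'}$. The
gain is below $\delta B$.
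\end{itemize}
Averaging~\eqref{eq:part} over $i'$ gives $d_i(v)\le\big(1+x+\delta+a(v)-\pi(Q)\big)B$.

If $v\in Q\cap Q^*$, then its copy is hard, so $d_i(v)>(1-2\sigma)B$. For such $v$ we get
$a(v)\ge\pi(Q)-4x=\pi(Q)-g/5$. Lemma~\ref{lem:price} and~\eqref{eq:overlap} now give
\[
\pi(Q)>\tfrac34g+(1-2\rho)\big(\pi(Q)-g/5\big)\ge\pi(Q)+g/2-2\rho\pmax .
\]
But $2\rho\pmax=8\rho S_jg<g/2$, a contradiction.
\end{proof}

\subsection{Bounding the Number of Moves}\label{sec:moves}

Stop the execution between any two applications of a rule. Let $t$ be the number of updates
received so far, $\mu$ the number of moves, $\beta$ the number of blocks created, and $p$ the
number of price steps.

\begin{lemma}\label{lem:moves}
We have $\mu\le4t/(\delta B)$ and $(\beta+p)B^2\le k^{O(1)}t$. In particular, every call to
\settle\ applies only finitely many rules.
\end{lemma}
\begin{proof}
Put $Z=\mu/(\rho B)+t/(\nu^2B^2)$. We bound $\beta$ and $p$ in terms of $Z$, and then use
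$\Phi$ to bound $\mu$.

\smallskip\noindent\emph{Blocks.} An update touches at most two blocks, so at most
$4t/(\nu^2B^2)$ blocks are discarded because of too many updates. Every other discarded block
has lost at least $\rho B/2$ members through moves, by Lemma~\ref{lem:blocks}(b). The existing
blocks are disjoint and contain at least $B^2/4$ edges each. Hence $\beta\le8Z$.

\smallskip\noindent\emph{Price steps.} Let $R=\sum_Q|\pi(Q)-\tau(Q)|$. A price step occurs
only when no block is crowded. It brings one price $g/4$ closer to its target, and it changes
the targets by at most $(1-\eta/4)g/4$ in total. So it lowers $R$ by at least $\eta g/16$. The
other events raise $R$ as follows.
\begin{itemize}\itemsep0pt
\item Creating a block adds one term, of size at most $\pmax$. The other targets do not change,
since the new price is $0$.
\item Removing a node from a fan raises $R$ by at most $\pmax/(kB)$. Over the lifetime of a fan,
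including its discarding, this totals at most $2\pmax$.
\item Removing a node from an existing block raises $R$ by at most $\pmax/B$. This happens at
most $\mu+\nu B\beta$ times.
\item Flipping a flag raises $R$ by at most $\pmax/(kB)$. The flag $(v,i)$ flips only after
$\rho B$ further changes to $d_i(v)$, and all these counters together change at most
$2t+4kB\mu$ times.
\end{itemize}
The total increase is $O(\pmax Z)$. As $R$ starts at $0$ and is nonnegative,
\begin{equation}\label{eq:p}
pg=O(\pmax Z/\eta).
\end{equation}

\smallskip\noindent\emph{Moves.} The potential starts at $0$ and is nonnegative. Each move
lowers it by at least $\delta B$, by Rule 1 and Lemma~\ref{lem:exchange}. An update raises it by
at most $1$, and creating a block does not change it. A price step raises it by at most
$21\nu B^2g/4$, by Lemma~\ref{lem:degree}(b). Using~\eqref{eq:p} and $\nu=\rho^2$,
\[
\delta B\mu\ \le\ t+O\!\Big(\frac{\nu B^2\pmax Z}{\eta}\Big)
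\ =\ t+O\!\Big(\frac{\pmax\rho}{\eta}\Big)B\mu+O\!\Big(\frac{\pmax}{\nu\eta}\Big)t .
\]
By~\eqref{eq:x} we have $\pmax\rho/\eta\le\delta\eta$ and $\pmax/(\nu\eta)\le\eta$. So the right
side is at most $2t+\delta B\mu/2$, which gives $\mu\le4t/(\delta B)$. It follows that
$ZB^2\le k^{O(1)}t$, and this bounds $\beta$ and $p$.
\end{proof}

\begin{lemma}\label{lem:recourse}
The children receive at most $t/\sigma^3$ updates in total, and the types of copies change at most
$k^{O(1)}t/B$ times.
\end{lemma}
\begin{proof}
Compare the subgraphs induced by the parts at consecutive rests. At rest, every node has at most
$2B$ neighbors in its part. So over the whole execution at most $t_1=t+4B\mu\le17t/\delta$ edges
enter or leave these subgraphs.

The degree of a node in its own part, sampled at rests, must change by at least $\sigma B$ before
each change in the type of its copy. So there are at most $2t_1/(\sigma B)$ changes of type, and
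each causes at most $4B$ updates. The total is at most $t_1(1+8/\sigma)\le t/\sigma^3$.
\end{proof}

\subsection{Bounding the Cost of the Last Level}

We now consider an instance at level $L$. Neighborhoods $N(\cdot)$ are taken in $H$, where all
degrees are at most $2K$. Every client $v$ is full, and its set $N_v$ is not dense. Indeed, both
facts held at its admission, and any update that could affect them ends its time as a client.

\begin{lemma}\label{lem:pins}
Let $W$ be the client set of a layer that is being rebuilt, and suppose that the other layers
satisfy (P2). In time $K^{O(1)}|W|$ we can deterministically pin previously unpinned nodes to the
colors of this layer, with no two adjacent nodes getting the same color, so that it satisfies (P1)
and (P2).
\end{lemma}
\begin{proof}
We handle the $w$ colors one at a time. For $v\in W$, let $r(v)$ be the number of colors so far that
are pinned on at least two neighbors of $v$. For a node $z$ within distance $2$ of $W$, let
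$\lambda(z)$ be the number of its neighbors pinned so far by this layer. After $i$ colors, put
\[
\Psi_i=\sum_{v\in W}2^{\,s-r(v)}\Big(1-\frac{\eta}{4000}\Big)^{w-i}
+\sum_z2^{\,\lambda(z)-w}\Big(\frac98\Big)^{w-i}.
\]
We have $w\ge\eta^2K$, $s\le3\eta^4K$ and $K\ge\eta^{-10}$. Hence $\eta w/4000\ge s+\ln(4n)$ and
$w\ge2\log_2(2n)$, so $\Psi_0<1$. We will ensure that $\Psi_{i+1}\le\Psi_i$. Then $\lambda(z)<w$
throughout and $r(v)>s$ at the end, as required.

Consider one step, and fix $v\in W$. Since $N_v$ is not dense, it contains at least $0.9\eta K^2$
ordered pairs of distinct nonadjacent nodes. At most $(h+1)w\le\eta K/10$ of its nodes are pinned.
So the set $J_v$ of unordered nonadjacent pairs of unpinned nodes in $N_v$ has size at least
$\eta K^2/3$.

For each unpinned neighbor $y$ of $W$, let $X_y\in\{0,1\}$ equal $1$ independently with probability
$\theta=1/(20K)$. Put $X_y=0$ for all other nodes. We pin to the current color the nodes $y$ with
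$X_y=1$ that have no neighbor $y'$ with $X_{y'}=1$. Define
\[
Y_v=\sum_{\{u,u'\}\in J_v}X_uX_{u'}
\Big(1-\sum_{y\in(N(v)\cup N(u)\cup N(u'))\setminus\{u,u'\}}X_y\Big).
\]
At most one term of $Y_v$ is positive. Such a term equals $1$, and it implies that both $u$ and $u'$
get pinned. So the step multiplies $2^{-r(v)}$ by at most $1-Y_v/2$. Moreover,
\[
\mathbb E[Y_v]\ge|J_v|\,\theta^2(1-6K\theta)\ge\eta/2000 .
\]
The step multiplies $2^{\lambda(z)}$ by at most $\prod_{y\in N(z)}(1+X_y)$, whose expectation is at
most $e^{1/10}<9/8$.

Substituting these two factors gives an upper bound on $\Psi_{i+1}$ whose expectation is at most
$\Psi_i$. We fix the variables one by one so that its conditional expectation never increases. Each
variable occurs in $K^{O(1)}$ of the summands. The conditional expectation of a summand can be
computed exactly in time $K^{O(1)}$, using rationals with $K^{O(1)}$ bits.
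\end{proof}

\begin{lemma}\label{lem:last}
An instance at level $L$ is correct. It spends $k^{O(1)}$ amortized time per update and $k^{O(1)}$
time per failure.
\end{lemma}
\begin{proof}
An update unpins its endpoints, so a pinned node never gains an edge. This preserves (P2) and keeps
adjacent pins distinct. Every client for which (P1) could fail is sent to the waiting list.

When the list is empty, every full node is a client. By (P1), its hard neighbors use at most
$(1+x_L)K-s<q$ distinct colors, however the unpinned ones are colored. Every other hard node has fewer
than $q$ hard neighbors. An easy node has degree at most $(1-\sigma/2)K<q$ by~\eqref{eq:promise}. So
each recoloring finds a free color, and the final coloring is proper.

An update puts $O(K)$ nodes on the list. Layer $r$ is rebuilt at most once in every $2^r$ admissions,
and then has at most $2^r$ clients. For $r=h$ this holds because $n\le2^h$. So an admission costs
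$(h+1)K^{O(1)}$ amortized time, including the later removal of the pins. Conflicts arise only at
inserted edges and newly pinned nodes, and each leads to $K^{O(1)}$ work. Finally, $K\le3k$ and
$h\le k$.
\end{proof}

\subsection{Bounding the Amortized Update Time of Our Data Structure}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first check correctness, by induction from level $L$ upwards. The base case is
Lemma~\ref{lem:last}. At a level $j<L$, the children receive valid inputs by Lemma~\ref{lem:degree},
and \settle\ terminates by Lemma~\ref{lem:moves}. A failure returns an $(\eta_j,B_j)$-dense subset of
a fan, so all its nodes are hard. After a success all children are properly colored, and different
parts use different colors.

A failure at level $0$ exhibits an $(\eta_0,\Delta)$-dense set. Such a set is $(\gamma,\Delta)$-dense,
so under the hypothesis every call at level $0$ succeeds. Since $B_L\ge4/\sigma$, the number of colors
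is
\[
k^Lq\le(1-\sigma/2)\Delta+\Delta/B_L\le(1-\sigma/4)\Delta .
\]

For the running time, charge the cost $k^{O(1)}B_j^2$ of each failure at level $j$ to the owner of the
instance. Let $T_j$ be the remaining amortized time per update of an instance at level $j$, including
its descendants. Lemma~\ref{lem:last} gives $T_L=k^{O(1)}$.

Let $j<L$. Every failure of a child creates a block, so by Lemma~\ref{lem:moves} these failures cost
$k^{O(1)}B^2\beta\le k^{O(1)}t$ in total. Each call to a child follows an update passed to it or one of
its failures. Lemmas~\ref{lem:time}, \ref{lem:moves} and~\ref{lem:recourse} therefore give
\[
T_j\le k^{O(1)}+\sigma^{-3}\,T_{j+1},
\]
where the constant in the exponent is absolute. Hence $T_0\le k^{O(1)}\sigma^{-3L}$. As
$k\le\Delta^{1/(L+1)}$ and $1/\sigma=\eta_0^{-5\cdot21^L}$, this is the stated bound.
\end{proof}

\appendix
\section{Data Structures}

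All sets and tables are balanced search trees, whose $O(\log n)$ overhead is at most $O(k)$. A node
stores its neighbors, its part, its $k$ counters and flags, its block, its fans, and the value $a(v)$.
By Lemma~\ref{lem:blocks}(c) it lies in at most $4k$ fans. A block stores its members, its fan, its
staleness counters, $\ell(Q)$, $|A(Q)|$, $\pi(Q)$ and $\sum_{v\in Q}a(v)$. We keep lists of the nodes and
blocks to which Rules 1--3 apply.

\begin{proof}[Proof of Lemma~\ref{lem:time}]
To \emph{refresh} a node is to recompute its flags, its best move and its value $a(v)$, and to adjust the
stored sums and lists. This takes $k^{O(1)}$ time. The data of a node depend only on its counters, its
part, its block, and the values $\ell(Q)$ and $\pi(Q)$ of its fans.

An update changes two of the counters $d_i(\cdot)$ and at most two staleness counters, and refreshes its
endpoints. A move refreshes the moved node, its at most $2kB$ neighbors, and the fans of the at most $4k$
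blocks whose value $\ell(Q)$ changes. A price step refreshes one fan. Each fan has at most $2kB$ nodes, so
a move or a price step takes $k^{O(1)}B$ time.

Creating a block scans the $O(kB^2)$ edges at its members. Its creation, its discarding, and each of its
$O(\nu B)$ stale nodes cause one refresh of its fan. This is $k^{O(1)}B^2$ time in all.

Rule 2 reads the $O(k^2B^2)$ edges at $N$. If it goes on to an exchange, it finds $T$ by maintaining the
total weight of each node, again in $k^{O(1)}B^2$ time. This cost is charged to the failure, or to the at
least $B$ moves of the exchange.

For Rule 4 we record the edges updated, the nodes moved, and the nodes whose counters changed since the
previous rest. Replacing a copy scans the at most $2kB$ neighbors of its node. The remaining work is
$k^{O(1)}$ per recorded entry.

Finally, the color of a node changes only when its copy is replaced, becomes isolated, or changes color.
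Each instance passes the list of such nodes to its owner. An entry travels through at most $L\le k$
levels, so maintaining the explicit array of colors adds only a factor $k^{O(1)}$.
\end{proof}

\end{document}
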